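\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}

\title{A Short Proof of the Tableau Formulas for One-Row\\
Macdonald Polynomials of Types $C_n$ and $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the tableau formulas of Feigin, Hoshino, Noumi, Shibahara and Shiraishi
directly from the eigenvalue equation defining the Macdonald polynomials.
The relevant branching and connection coefficients are rational functions of a single
quantity $t^nq^s$, where $n$ is the rank and $s$ is the length of the row.
They can therefore be read off in ranks one and two, where the polynomials are Rogers
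polynomials or, because $D_2=A_1\times A_1$, products of two of them.
The proof assumes neither Lassalle's formulas nor any summation or transformation
theorem for basic hypergeometric series.

\medskip
\noindent\emph{Key words:} Macdonald polynomials; tableau formulas; kernel functions

\noindent\emph{Mathematics Subject Classification:} 33D52
\end{abstract}

\section{Introduction}

Macdonald's polynomials of type $A$ are sums over semi-standard tableaux with factorized
weights, and this expansion comes from removing the variables one at a
time~\cite[Chapter~VI, Section~7]{Mac}. Macdonald also attached polynomials to the other
root systems~\cite{Mac1}. For types $C_n$ and $D_n$ and a diagram with one row, tableau
expansions with factorized weights were found by Feigin, Hoshino, Noumi, Shibahara and
Shiraishi~\cite{FHNSS}, in connection with deformed $\mathcal W$ algebras.
Our aim is to give a short proof of their formulas which also accounts for the factorization.

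We first describe the tableaux, which are due to Kashiwara and Nakashima~\cite{KN}.
A one-row tableau in the alphabet $I=\{1,\dots,n,\ol n,\dots,\ol 1\}$ is determined by the
multiplicities $\theta=(\theta_i)_{i\in I}\in\mathbb Z_{\ge0}^I$ of its letters.
All $\theta$ are allowed in type $C_n$, and those with $\theta_n\theta_{\ol n}=0$ in type $D_n$. Put
\[
|\theta|=\sum_{i\in I}\theta_i,\qquad
x^\theta=\prod_{l=1}^n x_l^{\theta_l-\theta_{\ol l}},\qquad
s_l=\sum_{j=l+1}^n(\theta_j+\theta_{\ol j}),
\]
so that $s_n=0$. Write $P^{(C_n)}_{(r)}(x;q,t,T)$ and
$P^{(D_n)}_{(r)}(x;q,t)=P^{(C_n)}_{(r)}(x;q,t,1)$ for the monic one-row Macdonald polynomials
(Appendix~\ref{app}). We prove the following two theorems for all $n\ge1$ and $r\ge0$.

\begin{thm}[{\cite[Theorem~1.1]{FHNSS}}]\label{thm1}
The polynomials of type $C_n$ with $T=t^2/q$ and of type $D_n$ are
\begin{align}
P^{(C_n)}_{(r)}(x;q,t,t^2/q)
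&=\frac1{g_r}\sum_{|\theta|=r}x^\theta\prod_{i\in I}g_{\theta_i}
\prod_{l=1}^{n}
\frac{(t^{n-l+1}q^{\theta_l+s_l},\,t^{n-l+2}q^{s_l-1};q)_{\theta_{\ol l}}}
     {(t^{n-l+2}q^{\theta_l+s_l-1},\,t^{n-l+1}q^{s_l};q)_{\theta_{\ol l}}},
\label{tabC}\\
P^{(D_n)}_{(r)}(x;q,t)
&=\frac1{g_r}\sum_{\substack{|\theta|=r\\ \theta_n\theta_{\ol n}=0}}
x^\theta\prod_{i\in I}g_{\theta_i}
\prod_{l=1}^{n-1}
\frac{(t^{n-l-1}q^{\theta_l+s_l+1},\,t^{n-l}q^{s_l};q)_{\theta_{\ol l}}}
     {(t^{n-l}q^{\theta_l+s_l},\,t^{n-l-1}q^{s_l+1};q)_{\theta_{\ol l}}}.
\label{tabD}
\end{align}
\end{thm}

The notation in these formulas, kept for the rest of the paper, is
\[
(z;q)_k=\prod_{j=0}^{k-1}(1-q^jz),\qquad
(z_1,\dots,z_m;q)_k=\prod_{i=1}^m(z_i;q)_k,\qquad
g_k=\frac{(t;q)_k}{(q;q)_k}.
\]

\begin{thm}[{\cite[Theorem~1.3]{FHNSS}}]\label{thm2}
For a tableau $\theta$, let $k=\min(\theta_n,\theta_{\ol n})$ and $s'_l=s_l-2k$.
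Then, for general $T$,
\begin{align}
P^{(C_n)}_{(r)}(x;q,t,T)
={}&\frac1{g_r}\sum_{|\theta|=r}x^\theta\,
g_{|\theta_n-\theta_{\ol n}|}\prod_{i\in I\setminus\{n,\ol n\}}g_{\theta_i}
\prod_{l=1}^{n-1}
\frac{(t^{n-l-1}q^{\theta_l+s'_l+1},\,t^{n-l}q^{s'_l};q)_{\theta_{\ol l}}}
     {(t^{n-l}q^{\theta_l+s'_l},\,t^{n-l-1}q^{s'_l+1};q)_{\theta_{\ol l}}}
\notag\\
&\times
\frac{(T;q)_k\,(t^nq^{r-2k};q)_{2k}}
     {(q,\,Tt^{n-1}q^{r-k},\,t^{n-1}q^{r-2k+1};q)_k}.
\label{tabT}
\end{align}
\end{thm}

The only earlier proof known to us is that of~\cite{FHNSS}. It starts from formulas conjectured
by Lassalle~\cite{La} and proved by Hoshino, Noumi and Shiraishi~\cite{HNS}, and reduces the
theorems to two identities for multiple series. The argument uses a transformation of a
${}_{12}W_{11}$ series (see also~\cite{LSW}), the transformations of Watson and Sears,
and the $q$-Saalsch\"utz and ${}_6\phi_5$ sums.

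We use none of these results. One application of the residue theorem shows that a generating
function of the one-row polynomials is governed by a power series $F_T(u;A)$, in which the rank $n$
and the row length $s$ enter only through $A=t^nq^s$. The coefficients of this series are rational
in $A$, and we never need to compute them. An identity for $F_T$ that is visible in low rank, for
all $s$, then holds for every $A$, and hence in every rank.

\begin{rem}
It is observed in~\cite[Remark~4.6]{FHNSS} that \eqref{tabD} factorizes when $n=2$, in agreement
with $D_2=A_1\times A_1$. The main point of the present paper is the converse: this factorization
forces \eqref{tabD} for all $n$.
\end{rem}

Several ingredients are borrowed. Proposition~\ref{kernel} is a form of the $(BC_n,BC_1)$ kernel
identity of Komori, Noumi and Shiraishi~\cite{KNS}, who also argue by partial fractions; we include
a proof of the case we need. That identity was applied to one-row polynomials in~\cite{KNS,HNS},
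and the triangular expansion of the generating function is the starting point of~\cite{La,FHNSS}.
Obtaining a branching rule by splitting a factor off a Cauchy kernel is Macdonald's
method~\cite{Mac}. It was carried over to Koornwinder polynomials by van Diejen and
Emsiz~\cite{DE}, following an outline of Rains~\cite{Ra}. Treating $t^n$ as a free parameter is
familiar from the lifted Koornwinder polynomials of~\cite{Ra}. Combinatorial formulas of a
different kind, valid for all weights, can be found in~\cite{RY,CGR}.

Section~\ref{sec2} introduces $F_T$ and expands the generating function.
Section~\ref{sec3} extracts a transformation formula for $F_1$ from rank two, and
Section~\ref{sec4} deduces \eqref{tabD}.
Section~\ref{sec5} relates $F_T$ to $F_1$, and Section~\ref{sec6} deduces \eqref{tabC}
and~\eqref{tabT}. Appendix~\ref{app} matches our conventions with the usual definition.

We take $q$ and $t$ to be indeterminates. The parameter $T$ is either a third indeterminate or
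one of $1$ and $t^2/q$. Scalars lie in $\mathbb K=\mathbb Q(q^{1/2},t^{1/2},T)$, and all series
in $u$ are formal.

\section{Expansion formula}\label{sec2}

This section separates the variables in Lassalle's generating function.
Let $S_i$ be the shift $x_i\mapsto qx_i$, let $x^{-1}=(x_1^{-1},\dots,x_n^{-1})$, and put
\begin{gather}
\cD_n=1+T^2t^{2n-2}+\sum_{i=1}^n\Bigl(c_i(x)(S_i-1)+c_i(x^{-1})(S_i^{-1}-1)\Bigr),
\label{Dn}\\
c_i(x)=\frac{(Tx_i^2;q)_2}{(x_i^2;q)_2}
\prod_{j\ne i}\frac{(1-tx_ix_j)(1-tx_i/x_j)}{(1-x_ix_j)(1-x_i/x_j)}.\notag
\end{gather}
Let $V_r$ be the space of Laurent polynomials which are invariant under permutations and
inversions of the $x_i$, and whose monomials $x_1^{m_1}\cdots x_n^{m_n}$ satisfy $\sum|m_i|\le r$.
We work with
\[
Q^{(n)}_r(x;T)=g_r\,P^{(C_n)}_{(r)}(x;q,t,T).
\]
By definition (Appendix~\ref{app}), this is the unique $Q$ such that
\begin{equation}\label{char}
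Q\in V_r,\qquad \text{the coefficient of $x_1^r$ in $Q$ is $g_r$},\qquad
\cD_nQ=(q^{-r}+T^2t^{2n-2}q^r)\,Q.
\end{equation}

Let $E(z)=\sum_{k\ge0}g_kz^k$. Since $(1-q^k)g_k=(1-tq^{k-1})g_{k-1}$, we have
\begin{equation}\label{E}
(1-z)E(z)=(1-tz)E(qz).
\end{equation}
The generating function is
\[
\Pi_n(x;u)=\prod_{i=1}^nE(ux_i)E(u/x_i).
\]
On power series in $u$ we define an operator depending on a parameter $A$,
\[
\cL_{T,A}f(u)=A^{-1}\alpha_T(u)f(u/q)+A\,\beta_T(u)f(qu)+\gamma_T(u)f(u),
\]
whose coefficients do not involve $n$:
\begin{equation}\label{abc}
\alpha_T=\frac{(Tu^2/q^2;q)_2}{(tu^2/q^2;q)_2},\qquad
\beta_T=\frac{T^2}{t^2}\,\frac{(t^2u^2/(qT);q)_2}{(tu^2/q;q)_2},\qquad
\gamma_T=-\frac{(1+q)(T/t;q)_2\,tu^2}{(1-tu^2)(q^2-tu^2)}.
\end{equation}

\begin{prp}[cf.~\cite{KNS}]\label{kernel}
For $n\ge1$ we have $\cD_n\Pi_n=t^n\cL_{T,t^n}\Pi_n$.
\end{prp}

\begin{proof}
Consider the rational differential
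\[
\omega=\frac{u\,(Tz^2;q)_2\,R(z)}{(1-tz^2)(1-tuz)(qz-u)}\,\frac{dz}z,\qquad
R(z)=\prod_{j=1}^n\frac{(1-tzx_j)(1-tz/x_j)}{(1-zx_j)(1-z/x_j)}.
\]
Factor by factor, $R(1/(tu))=t^{2n}/R(u)$ and $R(\pm t^{-1/2})=t^n$. By \eqref{E},
\[
\frac{(S_i-1)\Pi_n}{\Pi_n}=\frac{(1-t)u(1-qx_i^2)}{(1-tux_i)(qx_i-u)},\qquad
\frac{\Pi_n(x;u/q)}{\Pi_n}=R(u/q),\qquad
\frac{\Pi_n(x;qu)}{\Pi_n}=\frac1{R(u)}.
\]
The poles of $\omega$ are simple, and these formulas give the following residues, where
$\xi=\pm t^{1/2}u$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l}
z&\text{residue of }\omega\\ \hline
x_i^{\pm1}&-c_i(x^{\pm1})\,\bigl((S_i^{\pm1}-1)\Pi_n\bigr)/\Pi_n\\
0&-1\\
\infty&-T^2t^{2n-2}\\
u/q&\alpha_T\,R(u/q)=\alpha_T\,\Pi_n(x;u/q)/\Pi_n\\
1/(tu)&\beta_T\,R(1/(tu))=t^{2n}\beta_T\,\Pi_n(x;qu)/\Pi_n\\
\pm t^{-1/2}&-\tfrac12\,t^n(T/t;q)_2\;\xi\big/\bigl((1-\xi)(q-\xi)\bigr)
\end{array}
\]
The first three rows add up to $-(\cD_n\Pi_n)/\Pi_n$. The two residues in the last row add up
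to $t^n\gamma_T$, so the last three rows give $t^n(\cL_{T,t^n}\Pi_n)/\Pi_n$.
The sum of all the residues is zero.
\end{proof}

Put $e_T(A)=A^{-1}+T^2t^{-2}A$. From the definition of $\cL_{T,A}$,
\begin{equation}\label{shift}
\cL_{T,A}(u^kf)=u^k\cL_{T,q^kA}f,\qquad
\cL_{T,A}u^k=e_T(q^kA)\,u^k+O(u^{k+1}).
\end{equation}
Hence there is exactly one series $F_T(u;A)\in\mathbb K(A)[[u]]$ with
\begin{equation}\label{F}
\cL_{T,A}F_T(u;A)=e_T(A)F_T(u;A),\qquad F_T(0;A)=1.
\end{equation}
Indeed, for $k\ge1$ the equation determines the coefficient of $u^k$ from the earlier ones,
after division by
\[
e_T(q^kA)-e_T(A)=A^{-1}(q^{-k}-1)(1-T^2t^{-2}q^kA^2).
\]
Call $A=t^nq^s$ \emph{admissible} if $n=1$ and $s\ge0$, or if $n\ge2$ and $s\in\mathbb Z$.
These divisors do not vanish at admissible points, so $F_T$ may be specialized there.
We shall substitute no other values for $A$.

\begin{thm}\label{expansion}
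For $n\ge1$ we have
\begin{equation}\label{exp}
\Pi_n(x;u)=\sum_{r\ge0}Q^{(n)}_r(x;T)\,u^rF_T(u;t^nq^r),
\end{equation}
and this identity determines the polynomials $Q^{(n)}_r(x;T)$.
\end{thm}

\begin{rem}\label{remLa}
Lassalle's formula~\cite{La,HNS} amounts to \eqref{exp} together with the evaluation
$F_T(u;A)={}_2\phi_1(t/T,A;qTA/t;q,Tu^2)$. The evaluation is not used in any proof below.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{expansion}]
The series $f_r=u^rF_T(u;t^nq^r)$ begins with $u^r$. So there is a unique expansion
$\Pi_n=\sum_rH_r(x)f_r$, and it suffices to check \eqref{char} for $H_r$.
The coefficient $G_r$ of $u^r$ in $\Pi_n$ lies in $V_r$ and contains $x_1^r$ with
coefficient $g_r$. The same is true of $H_r$, because $H_r-G_r$ is a linear combination of
$G_0,\dots,G_{r-1}$. By \eqref{shift} and \eqref{F}, $\cL_{T,t^n}f_r=e_T(t^nq^r)f_r$.
Comparing the coefficients of $f_r$ in Proposition~\ref{kernel} now gives
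\[
\cD_nH_r=t^ne_T(t^nq^r)H_r=(q^{-r}+T^2t^{2n-2}q^r)H_r.\qedhere
\]
\end{proof}

\section{Transformation formula I}\label{sec3}

Here we find how $F_1$ responds to the addition of one variable. Define
\begin{equation}\label{w}
w_{a,b}(A)=g_ag_b\,\frac{(q^{a+1}A/t,\,A;q)_b}{(q^aA,\,qA/t;q)_b},\qquad a,b\ge0.
\end{equation}
This rational function is regular at admissible points.
Since $g_{m+b}/g_m=(tq^m;q)_b/(q^{m+1};q)_b$, it satisfies
\begin{equation}\label{wvalue}
g_s\,w_{a,b}(tq^s)=\frac{g_a\,g_b\,g_{a+s}\,g_{b+s}}{g_{a+b+s}},\qquad s\ge0.
\end{equation}

\begin{thm}\label{trI}
For indeterminates $A$ and $x_1$,
\begin{equation}\label{B}
E(ux_1)E(u/x_1)\,F_1(u;A)
=\sum_{a,b\ge0}w_{a,b}(A)\,x_1^{a-b}u^{a+b}F_1(u;tq^{a+b}A).
\end{equation}
\end{thm}

We write down the polynomials of low rank in Section~\ref{low}, and insert them into
\eqref{exp} in Section~\ref{gen}.

\subsection{The cases $n=1$ and $n=2$}\label{low}

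The Rogers, or continuous $q$-ultraspherical, polynomials are
\[
p_r(y;T)=\sum_{a+b=r}\kappa_{a,b}\,y^{a-b},\qquad
\kappa_{a,b}=\frac{(T;q)_a(T;q)_b}{(q;q)_a(q;q)_b}.
\]
The next proposition is classical. We include its verification.

\begin{prp}\label{lowrank}
For $r\ge0$ we have
\begin{align}
Q^{(1)}_r(x;1)&=\sum_{a+b=r,\ ab=0}g_ag_b\,x^{a-b},\label{D1}\\
Q^{(1)}_r(x;T)&=\frac{(t;q)_r}{(T;q)_r}\,p_r(x;T)\qquad(T\ne1),\label{C1}\\
Q^{(2)}_r(yz,y/z;1)&=g_r^{-1}\,p_r(y;t)\,p_r(z;t).\label{D2}
\end{align}
\end{prp}

\begin{proof}
Each right-hand side has the first two properties in \eqref{char}. For \eqref{D2}, put
$x_1=yz$ and $x_2=y/z$. The exponents of $y$ and $z$ have equal parity and lie between $-r$ and $r$,
so every monomial is of the form $x_1^{m_1}x_2^{m_2}$ with $|m_1\pm m_2|\le r$.
The symmetries $z\mapsto1/z$ and $y\leftrightarrow z$ give $x_1\leftrightarrow x_2$ and
$x_2\mapsto1/x_2$.

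It remains to check the eigenvalue equations. For \eqref{D1} this is clear, as
$\cD_1=S_1+S_1^{-1}$ when $T=1$. For the other two, let
\[
M_yf(y)=\frac{1-Ty^2}{1-y^2}f(q^{1/2}y)+\frac{1-Ty^{-2}}{1-y^{-2}}f(q^{-1/2}y),\qquad
\lambda_r=q^{-r/2}+Tq^{r/2}.
\]
If $a+b=r$, then
\[
q^{r/2}(1-y^2)(M_y-\lambda_r)\,y^{a-b}
=(1-Tq^a)(1-q^b)\,y^{a-b+2}-(1-q^a)(1-Tq^b)\,y^{a-b}.
\]
Multiply by $\kappa_{a,b}$ and sum. The right-hand side telescopes to zero, because
\[
\kappa_{a,b}(1-Tq^a)(1-q^b)=\kappa_{a+1,b-1}(1-q^{a+1})(1-Tq^{b-1})\qquad(b\ge1).
\]
Thus $M_yp_r=\lambda_rp_r$. Moreover
\[
\cD_1=M_x^2-2T,\qquad \cD_2\big|_{T=1}=(M_yM_z)\big|_{T=t}-2t,
\]
since in each equation the two sides have the same coefficients of the nontrivial shifts and agree
on the constant function $1$. As $\lambda_r^2-2T=q^{-r}+T^2q^r$, the eigenvalue equations for
\eqref{C1} and \eqref{D2} follow.
\end{proof}

\subsection{The general case}\label{gen}

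\begin{proof}[Proof of Theorem~\ref{trI}]
Fix $s\ge0$. The terms of $p_r(y;t)p_r(z;t)$ of degree $s$ in $x_2$ are
\[
g_{a+s}g_b\,y^{(a+s)-b}\cdot g_ag_{b+s}\,z^{a-(b+s)}
=g_ag_bg_{a+s}g_{b+s}\,x_1^{a-b}x_2^s,\qquad a+b+s=r.
\]
By \eqref{D2} and \eqref{wvalue}, the coefficient of $x_2^s$ in $Q_r^{(2)}(x_1,x_2;1)$ is therefore
$g_s\sum_{a+b=r-s}w_{a,b}(tq^s)x_1^{a-b}$. By \eqref{D1}, its coefficient in $Q^{(1)}_r(x_2;1)$
is $g_s\delta_{r,s}$. Now expand $\Pi_1$ and $\Pi_2$ in
\[
E(ux_1)E(u/x_1)\,\Pi_1(x_2;u)=\Pi_2(x_1,x_2;u)
\]
by \eqref{exp} with $T=1$, take the coefficient of $x_2^s$, and divide by $g_su^s$. The result is
\[
E(ux_1)E(u/x_1)\,F_1(u;tq^s)
=\sum_{a,b\ge0}w_{a,b}(tq^s)\,x_1^{a-b}u^{a+b}F_1(u;t^2q^{a+b+s}),
\]
which is \eqref{B} at $A=tq^s$.

On either side of \eqref{B}, the coefficient of a given monomial $u^jx_1^m$ is a finite sum of
rational functions of $A$. The two coefficients agree at the infinitely many points $tq^s$,
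so they are equal.
\end{proof}

\section{The tableau formula of type $D_n$}\label{sec4}

Reading the last argument backwards in rank $n$ gives a branching rule.

\begin{thm}\label{brD}
For $n\ge2$, with $x'=(x_2,\dots,x_n)$,
\begin{equation}\label{branchD}
Q^{(n)}_r(x;1)=\sum_{a+b+s=r}w_{a,b}(t^{n-1}q^s)\,x_1^{a-b}\,Q^{(n-1)}_s(x';1).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{exp} in rank $n-1$, followed by \eqref{B} at $A=t^{n-1}q^s$,
\begin{align*}
\Pi_n(x;u)&=\sum_{s\ge0}Q^{(n-1)}_s(x';1)\,u^s\,E(ux_1)E(u/x_1)F_1(u;t^{n-1}q^s)\\
&=\sum_{a,b,s\ge0}w_{a,b}(t^{n-1}q^s)\,x_1^{a-b}Q^{(n-1)}_s(x';1)\;
u^{a+b+s}F_1(u;t^nq^{a+b+s}).
\end{align*}
The uniqueness in Theorem~\ref{expansion} gives \eqref{branchD}.
\end{proof}

\begin{proof}[Proof of \eqref{tabD}]
Use \eqref{branchD} to remove $x_1,\dots,x_{n-1}$ in turn, and \eqref{D1} for $x_n$.
Write $(\theta_l,\theta_{\ol l})$ for the pair $(a,b)$ attached to $x_l$.
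Once $x_l$ has been removed, there remain $n-l$ variables and a row of length $s_l$. Hence
\begin{equation}\label{Dw}
Q^{(n)}_r(x;1)=\sum_{\substack{|\theta|=r\\ \theta_n\theta_{\ol n}=0}}
x^\theta\,g_{\theta_n}g_{\theta_{\ol n}}
\prod_{l=1}^{n-1}w_{\theta_l,\theta_{\ol l}}(t^{n-l}q^{s_l}).
\end{equation}
By \eqref{w}, this is \eqref{tabD} multiplied by $g_r$.
\end{proof}

\section{Transformation formulas II and III}\label{sec5}

Type $C_n$ requires two relations between $F_T$ and $F_1$. Put $\tau=t^2/q$ and
\[
v_k(A)=\frac{(T;q)_k\,(A;q)_{2k}}{(q,\,q^kTA/t,\,qA/t;q)_k},
\]
which is regular at admissible points. Let $h(u)$ be the power series determined by
\[
h(0)=1,\qquad \frac{h(qu)}{h(u)}=\frac{(\tau u^2;q)_2}{(u^2;q)_2},
\]
that is, the expansion of $(u^2;q)_\infty/(\tau u^2;q)_\infty$.

\begin{thm}\label{trII}
For indeterminates $A$ and $T$,
\begin{align}
F_\tau(u;A)&=h(u)\,F_1(u;\tau A),\label{gauge}\\
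F_1(u;A)&=\sum_{k\ge0}v_k(A)\,u^{2k}F_T(u;q^{2k}A).\label{conn}
\end{align}
\end{thm}

\begin{rem}
In terms of the series in Remark~\ref{remLa}, formula \eqref{gauge} is an instance of Heine's
$q$-analogue of Euler's transformation~\cite[(III.3)]{GR}. Formulas \eqref{B} and \eqref{conn}
correspond to the ${}_{12}W_{11}$ transformation and the ${}_6W_5$ sum applied
in~\cite[Sections~3 and~6]{FHNSS}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{trII}]
From \eqref{abc} and $(\tau/t;q)_2=\tau\,(1/t;q)_2$ we read off
\[
\alpha_\tau(u)h(u/q)=\alpha_1(u)h(u),\qquad
\beta_\tau(u)h(qu)=\tau^2\beta_1(u)h(u),\qquad
\gamma_\tau(u)=\tau\gamma_1(u).
\]
Thus $\cL_{\tau,A}(hf)=\tau h\,\cL_{1,\tau A}f$ for every $f$. Since $e_\tau(A)=\tau e_1(\tau A)$,
the series $h(u)F_1(u;\tau A)$ solves \eqref{F} with $T=\tau$. This proves \eqref{gauge}.

Formula \eqref{conn} comes from rank one. Fix $s\ge0$. By \eqref{C1}, the monomial $x^s$ occurs in
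$Q^{(1)}_r(x;T)$ only if $r=s+2k$ with $k\ge0$, and then its coefficient is
\[
\frac{(t;q)_{s+2k}}{(T;q)_{s+2k}}\,\frac{(T;q)_{s+k}(T;q)_k}{(q;q)_{s+k}(q;q)_k}
=g_s\,\frac{(T;q)_k\,(tq^s;q)_{2k}}{(q,\,Tq^{s+k},\,q^{s+1};q)_k}
=g_s\,v_k(tq^s).
\]
The series $\Pi_1$ does not depend on $T$. Computing its coefficient of $x^s$ from \eqref{exp},
first with parameter $1$ and then with parameter $T$, we obtain
\[
g_su^sF_1(u;tq^s)=\sum_{k\ge0}g_s\,v_k(tq^s)\,u^{s+2k}F_T(u;tq^{s+2k}).
\]
So \eqref{conn} holds at $A=tq^s$ for every $s\ge0$. The coefficient of each power of $u$ is
rational in $A$, and therefore \eqref{conn} holds identically.
\end{proof}

\section{The tableau formulas of type $C_n$}\label{sec6}

We begin with $T=\tau=t^2/q$, where the branching rule has the same form as in type $D_n$.

\begin{thm}\label{brC}
For $n\ge2$,
\begin{equation}\label{branchC}
Q^{(n)}_r(x;\tau)=\sum_{a+b+s=r}w_{a,b}(\tau t^{n-1}q^s)\,x_1^{a-b}\,Q^{(n-1)}_s(x';\tau).
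\end{equation}
\end{thm}

\begin{proof}
Replace $A$ by $\tau A$ in \eqref{B} and multiply by $h(u)$. By \eqref{gauge}, this gives
\[
E(ux_1)E(u/x_1)\,F_\tau(u;A)
=\sum_{a,b\ge0}w_{a,b}(\tau A)\,x_1^{a-b}u^{a+b}F_\tau(u;tq^{a+b}A).
\]
The proof of Theorem~\ref{brD} now applies, with this identity in place of \eqref{B} and with
$T=\tau$ in \eqref{exp}.
\end{proof}

\begin{proof}[Proof of \eqref{tabC}]
Since $q\tau/t=t$, definition \eqref{w} gives
\[
w_{a,b}(\tau)=\frac{(t;q)_{a+b}}{(\tau;q)_{a+b}}\,
\frac{(\tau;q)_a(\tau;q)_b}{(q;q)_a(q;q)_b}.
\]
So \eqref{C1} reads $Q^{(1)}_r(x;\tau)=\sum_{a+b=r}w_{a,b}(\tau)x^{a-b}$.
Iterating \eqref{branchC} down to rank one, we find
\[
Q^{(n)}_r(x;\tau)=\sum_{|\theta|=r}x^\theta
\prod_{l=1}^nw_{\theta_l,\theta_{\ol l}}(t^{n-l+2}q^{s_l-1}).
\]
By \eqref{w}, this is \eqref{tabC} multiplied by $g_r$. Theorem~\ref{thm1} is proved.
\end{proof}

For general $T$ we expand in the polynomials of type $D_n$.

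\begin{thm}\label{CD}
For $n\ge1$,
\begin{equation}\label{CtoD}
Q^{(n)}_r(x;T)=\sum_{0\le 2k\le r}v_k(t^nq^{r-2k})\,Q^{(n)}_{r-2k}(x;1).
\end{equation}
\end{thm}

\begin{proof}
Take \eqref{exp} with parameter $1$ and insert \eqref{conn} at $A=t^nq^s$:
\[
\Pi_n(x;u)=\sum_{s,k\ge0}v_k(t^nq^s)\,Q^{(n)}_s(x;1)\;u^{s+2k}F_T(u;t^nq^{s+2k}).
\]
The uniqueness in Theorem~\ref{expansion} gives \eqref{CtoD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Substitute \eqref{Dw} into \eqref{CtoD}. We get a sum over pairs $(k,\theta')$, where $\theta'$ is
a tableau of type $D_n$ and size $r-2k$. Adding $k$ letters $n$ and $k$ letters $\ol n$ to $\theta'$
is a bijection from these pairs onto the tableaux $\theta$ of type $C_n$ and size $r$, with
$k=\min(\theta_n,\theta_{\ol n})$. Under this bijection
\[
x^{\theta'}=x^\theta,\qquad
g_{\theta'_n}g_{\theta'_{\ol n}}=g_{|\theta_n-\theta_{\ol n}|},\qquad
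s_l(\theta')=s_l(\theta)-2k=s'_l\quad(l<n).
\]
Therefore
\[
Q^{(n)}_r(x;T)=\sum_{|\theta|=r}x^\theta\,g_{|\theta_n-\theta_{\ol n}|}\,v_k(t^nq^{r-2k})
\prod_{l=1}^{n-1}w_{\theta_l,\theta_{\ol l}}(t^{n-l}q^{s'_l}).
\]
The factor $v_k(t^nq^{r-2k})$ is the second line of \eqref{tabT}, so dividing by $g_r$ gives
\eqref{tabT}.
\end{proof}

\appendix
\section{Macdonald polynomials of types $C_n$ and $D_n$}\label{app}

We explain why \eqref{char} is the usual definition. As in~\cite[Appendix~A]{FHNSS}, the polynomial
$P^{(C_n)}_\lambda(x;q,t,T)$ is the monic Koornwinder polynomial~\cite{Ko} with Askey--Wilson
parameters $\pm T^{1/2}$, $\pm(qT)^{1/2}$, and type $D_n$ is the case $T=1$.
For these parameters, Koornwinder's operator is a scalar multiple of the sum over $i$ in \eqref{Dn}.

By~\cite{Ko}, the operator $\cD_n$ is triangular on the orbit sums $m_\mu$, indexed by partitions
with at most $n$ parts. The order is the one in which $\mu\le\lambda$ means
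$\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$, and the diagonal entries are
\[
d_\mu=1+T^2t^{2n-2}
+\sum_{j=1}^n\Bigl(t^{j-1}(q^{-\mu_j}-1)+T^2t^{2n-j-1}(q^{\mu_j}-1)\Bigr).
\]
The polynomial $P^{(C_n)}_\lambda$ is the eigenfunction of the form
$m_\lambda+\text{lower terms}$.

Now $\mu\le(r)$ is equivalent to $|\mu|\le r$, so these $m_\mu$ form a basis of $V_r$.
Also $d_{(r)}=q^{-r}+T^2t^{2n-2}q^r$. If $\mu<(r)$, then $\mu_1<r$, and the monomial $q^{-r}$
occurs in $d_{(r)}$ but not in $d_\mu$. This remains so for $T=1$ and $T=t^2/q$.
Hence $P^{(C_n)}_{(r)}$ is regular at both values, and \eqref{char} has a unique solution in each
of the three cases we use.

\end{document}
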